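\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Conjecture}[Theorem]{Conjecture}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\UU}{\mathcal{U}}

\begin{document}

\title{Residues and Canonically Fibered Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Benammar Ammar, Chen and Grieve showed that a non-hyperelliptic canonically fibered surface of relative genus $5$ has rational base and geometric genus at most $50$. We give a short proof, in which the residue theorem on the generic fiber replaces the study of degenerate canonical curves. Hyperelliptic, trigonal and nontrigonal fibrations are handled by the same argument.
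\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Following \cite{Che17, BCG25}, we call a rational map $f: X\dashrightarrow C$ a {\em canonically fibered surface} when
\begin{enumerate}
\item[C1.] $X$ is a surface and $C$ is a curve, both smooth, irreducible and projective over $\CC$;
\item[C2.] $X$ has general type and the fibers of $f$ are connected;
\item[C3.] the moving part of $|K_X|$ is the pullback of a base point free linear series $\mathcal D$ of positive dimension on $C$.
\end{enumerate}
On a suitable birational model we also have that
\begin{enumerate}
\item[C4.] $f$ is a morphism;
\item[C5.] $K_X$ is $f$-nef.
\end{enumerate}
We then write
\begin{equation}\label{EK}
K_X = f^*D + N,
\end{equation}
where $D\in\mathcal D$ has degree $d\ge 1$ and $N$ is the fixed part of $|K_X|$. Thus $p_g(X) = h^0(D)$.

A.~Beauville \cite{Bea79} showed that the genus of a general fiber is at most $5$ once $p_g(X)$ is large. G.~Xiao \cite[Problem 6]{Xia88} predicted that the value $5$ can be excluded too.

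\begin{Conjecture}[Xiao]\label{CONJ}
Under C1--C3, a general fiber of $f$ has genus at most $4$ if $p_g(X)$ is large enough.
\end{Conjecture}

The problem is therefore to bound $p_g(X)$ under the additional condition
\begin{enumerate}
\item[C6.] a general fiber $F$ of $f$ has genus $5$.
\end{enumerate}

For hyperelliptic $F$, X.T.~Sun \cite{Sun94} obtained $g(C)=0$ and $p_g(X)\le 52$; see also \cite{Lu20}. X.~Chen \cite{Che17} addressed the non-hyperelliptic case, but overlooked trigonal fibers. His argument was repaired and sharpened by H.~Benammar Ammar, X.~Chen and N.~Grieve, whose main result \cite[Theorem 1.2]{BCG25} is the non-hyperelliptic case of the following statement.

\begin{Theorem}\label{THMMAIN}
If $f: X\to C$ satisfies C1--C6, then $C\cong\PP^1$ and $p_g(X)\le 50$.
\end{Theorem}

The proof in \cite{BCG25} starts from $N = 8\Gamma+V$, with $\Gamma$ a section and $V$ vertical. As in \cite[Theorem 2]{Sun94}, it bounds $\Gamma^2$ by means of a morphism from $X$ to a ruled surface which is totally ramified along $\Gamma$. Nearly all of the work goes into showing that this map has no base points. For that purpose the fibers of the image of $X$ in a $\PP^4$-bundle are classified and then proved to be reduced.

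We keep Sun's strategy, as well as the use of the logarithmic Miyaoka--Yau inequality made in \cite{BCG25}, but we exclude base points directly. Choose a coordinate $z$ along $\Gamma$ in which a differential on the generic fiber reads $z^8dz$. By the residue theorem, a function with poles only on $\Gamma$ has no $z^{-9}$ term. It is enough to apply this to a few products of such functions (\S\ref{SEC8}).

The equality $N=8\Gamma+V$ also needs attention. It is taken as known in \cite[\S 2.1]{BCG25}, but the version recorded in \cite[Theorem 2.3]{Che17} assumes $p_g(X)\ge 85$ or $g(C)=1$. Since we want the bound $50$, we do not quote it. Our numerical estimates leave one more possibility, $N = 7\Gamma+\Gamma'+V$, and residues dispose of this one as well (\S\ref{SEC7}). Beyond textbook facts, the only result we use is the inequality \eqref{EBMY}.

The method has the following antecedents. For smooth fibers, the two steps of \S\ref{SEC8} express the invariance of the parity of a theta characteristic, which D.~Mumford \cite{Mum71} proved with a residue quadratic form, and the fact that the hyperelliptic curves with $K=8q$ form a connected component of their stratum \cite{KZ03}. Filtrations of $f_*\OO_X(k\Gamma)$ by pole order are used by F.~Yu and K.~Zuo \cite{YZ13} to compute degrees over Teichm\"uller curves.

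\section{Outline of the Proof of Theorem \ref{THMMAIN}}

\subsection{The fixed part and a lower bound for $\Gamma^2$}

We need the logarithmic Bogomolov--Miyaoka--Yau inequality (\cite{Miy84}; see \cite[Theorem 0.1]{Lan03} for a statement containing the one below). Let $X$ be a smooth complex projective surface, not necessarily minimal, and let $\Delta\subset X$ be a smooth curve or empty. If a positive multiple of $K_X+\Delta$ is effective, then
\begin{equation}\label{EBMY}
(K_X+\Delta)^2\le 3\chi_{\rm top}(X\setminus\Delta) = 36\chi(\OO_X)-3K_X^2-3\chi_{\rm top}(\Delta).
\end{equation}
The estimates in the next proof are of a standard kind; compare \cite[\S 2.1 and \S 4.1]{BCG25}.

\begin{Proposition}\label{PROPNUM}
Let $f$ satisfy C1--C6, and assume that $g(C)\ge 1$ or $p_g(X)\ge 51$. Then there are a section $\Gamma$ and an effective vertical divisor $V$ for which one of the following holds:
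\begin{enumerate}
\item[{\bf N1}.] $g(C)\ge 1$, $N = 8\Gamma+V$ and $8K_X\Gamma\le d$;
\item[{\bf N2}.] $g(C)=0$, $N = 8\Gamma+V$ and $-33\Gamma^2\le 4p_g(X)+130$;
\item[{\bf N3}.] $g(C)=0$, $N = 7\Gamma+\Gamma'+V$ with $\Gamma'$ a section disjoint from $\Gamma$, and $\Gamma^2=-7$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Write $N=\sum\mu_i\Gamma_i+V$, where the $\Gamma_i$ are the horizontal components, and put $\gamma_i=\Gamma_iF$. Then $\sum\mu_i\gamma_i=8$. By \eqref{EK} and C5,
\begin{equation}\label{EK2}
K_X^2\ge 8d+\sum\mu_iK_X\Gamma_i.
\end{equation}
Adjunction gives $\Gamma_i^2\ge\deg K_C-K_X\Gamma_i$. Intersecting \eqref{EK} with $\Gamma_i$, we get
\begin{equation}\label{EADJ}
(\mu_i+1)K_X\Gamma_i\ge d\gamma_i+\mu_i\deg K_C+\sum_{j\ne i}\mu_j\Gamma_i\Gamma_j.
\end{equation}
Let $\sigma=\sum\mu_i\gamma_i/(\mu_i+1)$. This is the sum of $m/(m+1)$ over the multiplicities $m$ of the points of $N|_F$, and these multiplicities add up to $8$. So $\sigma>1$ if there are at least two points, and $\sigma\ge 7/4$ if there are at least three.

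Suppose that $g(C)\ge 1$. Then $\chi(\OO_X)\le p_g(X)=h^0(D)\le d$, and \eqref{EBMY} with $\Delta=\emptyset$ gives $K_X^2\le 9d$. By \eqref{EK2} and \eqref{EADJ},
$$
\sigma d\le\sum\mu_iK_X\Gamma_i\le d.
$$
Hence $N|_F$ is supported at one point, and N1 holds.

Suppose now that $g(C)=0$. Put
$$
n=p_g(X)+1=d+2\ge 52,\qquad k_i=K_X\Gamma_i+2\gamma_i.
$$
Note that $\chi(\OO_X)\le n$, and that $k_i=-\Gamma_i^2$ if $\Gamma_i$ is a section. Now \eqref{EK2} reads $K_X^2\ge 8n-32+\sum\mu_ik_i$. So \eqref{EADJ}, together with \eqref{EBMY} for $\Delta=\emptyset$ and $\Delta=\Gamma_j$, yields
\begin{align}
(\mu_i+1)k_i&\ge n\gamma_i+2\mu_i(\gamma_i-1)+\sum_{j\ne i}\mu_j\Gamma_i\Gamma_j,\label{EA}\\
\sum\mu_ik_i&\le n+32,\label{EB}\\
k_j+4\sum\mu_ik_i&\le 4n+126\quad\text{if $\Gamma_j$ is a section.}\label{EC}
\end{align}
By \eqref{EA} and \eqref{EB}, $\sigma\le 1+32/n<7/4$. Thus $N|_F$ has at most two points. If it has one, \eqref{EC} gives N2. If $N=4\Gamma_1+V$ with $\gamma_1=2$, then $5k_1\ge 2n+8$ and $4k_1\le n+32$, which forces $n\le 42$.

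We are left with two sections $\Gamma_1,\Gamma_2$, numbered so that $\mu_1\ge\mu_2$. By \eqref{EA} and \eqref{EC} with $j=2$,
$$
\left(\frac{4\mu_1}{\mu_1+1}+\frac{4\mu_2+1}{\mu_2+1}\right)n\le 4n+126.
$$
For $(\mu_1,\mu_2)=(4,4)$, $(5,3)$ and $(6,2)$, the coefficient on the left is $33/5$, $79/12$ and $45/7$. The last is the smallest, so in these cases $17n\le 882$ and $n\le 51$.

Therefore $(\mu_1,\mu_2)=(7,1)$. With $\delta=\Gamma_1\Gamma_2$, the same two inequalities give
$$
8k_1\ge n,\qquad 2k_2\ge n+7\delta,\qquad 28k_1+5k_2\le 4n+126.
$$
It follows that $56k_1+35\delta\le 3n+252\le 24k_1+252$, that is, $32k_1+35\delta\le 252$. Since $8k_1\ge 52$, we must have $k_1=7$ and $\delta=0$. This is N3.
\end{proof}

\subsection{A relative pencil without base points}

The opposite bound for $\Gamma^2$ comes from the next theorem, which is proved in Section \ref{SECPENCIL}. It does not require $f$ to be a canonical fibration.

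\begin{Theorem}\label{THMPENCIL}
Let $f:X\to C$ be a morphism from a smooth complex projective surface onto a smooth curve, with connected fibers of genus $5$, and let $\Gamma$ be a section. Assume that, up to a vertical divisor, $K_X$ is linearly equivalent either to $8\Gamma$, or to $7\Gamma+\Gamma'$ with $\Gamma'$ a section disjoint from $\Gamma$. Put $\mu=8$ or $\mu=7$ accordingly.

Then there are a positive integer $a\le 13-\mu$ and a subsheaf $\UU\subset f_*\OO_X(a\Gamma)$ such that restriction to $\Gamma$ gives an exact sequence
\begin{equation}\label{ESEQ}
0\longrightarrow\OO_C\longrightarrow\UU\longrightarrow f_*\OO_\Gamma(a\Gamma)\longrightarrow 0.
\end{equation}
\end{Theorem}

\begin{Corollary}\label{CORPENCIL}
In each case of Proposition \ref{PROPNUM},
\begin{equation}\label{EUPPER}
-a\Gamma^2\ge 2d-\deg K_C-p_g(X)
\end{equation}
for some positive integer $a$, with $a\le 5$ in cases N1 and N2, and $a\le 6$ in case N3.
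\end{Corollary}

\subsection{Corollary \ref{CORPENCIL} implies Theorem \ref{THMMAIN}}

If Theorem \ref{THMMAIN} fails, then one of N1--N3 holds.

In case N1 we have $p_g(X)\le d$ and $K_X\Gamma=\deg K_C-\Gamma^2$. So \eqref{EUPPER} gives
$$
aK_X\Gamma\ge d+(a-1)\deg K_C\ge d.
$$
Then $K_X\Gamma\ge d/5$, whereas N1 says that $K_X\Gamma\le d/8$.

In the other two cases $p_g(X)=d+1$, and \eqref{EUPPER} becomes $p_g(X)\le -a\Gamma^2$. In case N2 we obtain
$$
33p_g(X)\le 5\big(4p_g(X)+130\big),
$$
so $p_g(X)\le 50$. In case N3 we obtain $p_g(X)\le 42$. Both contradict $p_g(X)\ge 51$. \qed

\subsection{Theorem \ref{THMPENCIL} implies Corollary \ref{CORPENCIL}}

By \eqref{ESEQ}, $\UU$ is a vector bundle of rank $2$ and degree $a\Gamma^2$. Since $a\Gamma\le N$, Riemann--Roch on $C$ gives
$$
a\Gamma^2+2d-\deg K_C=\chi(\UU(D))\le h^0(\UU(D))\le h^0(f^*D+a\Gamma)\le p_g(X).
$$
This is \eqref{EUPPER}. \qed

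\section{Proof of Theorem \ref{THMPENCIL}}\label{SECPENCIL}

\subsection{Laurent expansions along $\Gamma$}

Let $X_\eta$ be the generic fiber of $f$, a curve over $\CC(C)$ on which $\Gamma$ is a rational point. Fix a differential $\omega$ on $X_\eta$ with divisor $8\Gamma$ or $7\Gamma+\Gamma'$. The rank of $f_*\OO_X(k\Gamma)$ is
\begin{equation}\label{ERR}
r_k=h^0(X_\eta,k\Gamma)=k-4+h^0(X_\eta,K_{X_\eta}-k\Gamma).
\end{equation}
In particular $r_5\ge 2$ and $r_6\ge 3$. Let $e\le 5$ be the least integer with $r_e=2$. Then $f_*\OO_X(k\Gamma)=\OO_C$ for $0\le k<e$.

Fix $p\in C$, and let $R=\OO_{C,p}$, with uniformizer $t$. As $\Gamma X_p=1$, the fiber $X_p$ is smooth at $q=\Gamma\cap X_p$. Let $B$ be its component through $q$. If $w$ is a local equation of $\Gamma$ at $q$, the $w$-adic completion of $\OO_{X,q}$ is $R[[w]]$. No horizontal zero of $\omega$ other than $\Gamma$ passes through $q$. Hence, up to a factor in $\CC(C)^*$, we have $\omega=u\,w^\mu dw$ with $u\in 1+wR[[w]]$. Set
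$$
z=\Big((\mu+1)\int_0^w u\,w^\mu dw\Big)^{1/(\mu+1)}\in w+w^2R[[w]].
$$
Then $R[[w]]=R[[z]]$ and
\begin{equation}\label{EOMEGA}
\omega\in\CC(C)^*\cdot z^\mu dz.
\end{equation}
Condition \eqref{EOMEGA} determines $z^{\mu+1}$ up to a factor in $\CC(C)^*$. So, as a formal parameter on $X_\eta$, $z$ is independent of $p$ and $w$ up to such a factor.

Let $A_k$ be the stalk of $f_*\OO_X(k\Gamma)$ at $p$, a free $R$-module of rank $r_k$. We view $A=\bigcup_kA_k$ as a subring of $R((z))=R[[z]][z^{-1}]$. For $g\in R((z))$, write
$$
g=\sum_j c_j(g)z^{-j},
$$
and let $\bar g\in\CC((z))$ be its reduction modulo $t$. On stalks at $p$, the restriction map $f_*\OO_X(k\Gamma)\to f_*\OO_\Gamma(k\Gamma)$ is $c_k:A_k\to R$.

If $g\ne 0$, write $g=t^mg_1$ with $\bar g_1\ne 0$, and let $v(g)\in\ZZ$ be the pole order of $\bar g_1$. Then $v(gg')=v(g)+v(g')$, and
\begin{equation}\label{EV}
c_{v(g)}(g)\text{ is nonzero and divides every coefficient of }g.
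\end{equation}
Let $S$ be the semigroup $\{v(h): 0\ne h\in A\}$.

\begin{Lemma}\label{LEMRES}
With this notation:
\begin{enumerate}
\item $c_{\mu+1}(h)=0$ for all $h\in A$. In particular $\mu+1\notin S$.
\item $S\subset\ZZ_{\ge 0}$, and the nonzero series $\bar h$ with $h\in A_k$ have exactly $r_k$ distinct pole orders.
\end{enumerate}
\end{Lemma}

\begin{proof}
The differential $h\omega$ on $X_\eta$ is regular away from $\Gamma$, so its residue at $\Gamma$ is zero. By \eqref{EOMEGA}, this is (1).

For (2), note that $\bar h$ is the expansion of $h|_B$ at $q$. We first check that if $h\in A_k$ and $\bar h=0$, then $h\in tA_k$ (cf.\ \cite[\S 4]{Che17}). We may assume that $h\ne0$. Over a neighborhood of $p$, write
$$
\operatorname{div}(h/t)+k\Gamma=P-Z,
$$
where $P$ and $Z$ are effective without common components and $Z$ is supported on $X_p$. Since $h$ vanishes on $B$, which has multiplicity one in $X_p$, the divisor $Z$ does not contain $B$. Hence $\Gamma Z=0$ and $Z^2=PZ\ge 0$. By Zariski's lemma $Z=0$, so $h/t\in A_k$.

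Thus $A_k/tA_k$ embeds in $\CC((z))$ as a subspace of dimension $r_k$, and such a subspace has $r_k$ distinct pole orders. It also follows that every element of $S$ is the pole order at $q$ of a nonzero function $h|_B$ with $h\in A$. This function is regular on $B\setminus\{q\}$ and $B$ is integral and projective, so that order is nonnegative.
\end{proof}

By Lemma \ref{LEMRES}(2) we can choose $x\in A_e$ such that
$$
s:=v(x)\ge 1\qquad\text{and}\qquad c_s(x)=1.
$$
We have $s\le e$, and $c_e(x)\ne 0$ because $x\notin R=A_{e-1}$. If $s=e$, then $c_e:A_e\to R$ is onto. Consequently,
\begin{equation}\label{ECRIT}
\text{if $s=e$ for every $p$, then \eqref{ESEQ} holds with $a=e$ and $\UU=f_*\OO_X(e\Gamma)$.}
\end{equation}

\subsection{The case $\mu=8$}\label{SEC8}

By \eqref{ECRIT}, it suffices to rule out $s<e$. Since $9\notin S$, we have $s\ne 1,3$. If $s=4$ and $e=5$, then $c_9(x^2)=2c_5(x)\ne 0$, against Lemma \ref{LEMRES}(1).

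It remains to consider $s=2<e$. Here $r_1=r_2=1$, so \eqref{ERR} gives $r_6=3$ and $r_7=4$. Choose $y\in A_7$ with $c_7(y)\ne 0$. Write $g^*(z)=g(-z)$. For $h\in A$ we have $c_9(h-h^*)=2c_9(h)=0$, and so
\begin{equation}\label{EODD}
v(h-h^*)\ne 9\qquad\text{for all }h\in A\text{ with }h\ne h^*.
\end{equation}

Suppose that $x\ne x^*$. The series $x-x^*$ is odd in $z$, so $v(x-x^*)=9-2k$ for some $k\ge 1$. In the factorization
$$
x^{k+1}-(x^*)^{k+1}=(x-x^*)\sum_{i=0}^kx^i(x^*)^{k-i},
$$
the sum reduces modulo $t$ to a series with leading term $(k+1)z^{-2k}$. So $h=x^{k+1}$ violates \eqref{EODD}.

Suppose that $x=x^*$. Since $y\ne y^*$, we have $v(y-y^*)=9-2k$ for some $k\ge 1$. For $h=x^ky$ we get $h-h^*=x^k(y-y^*)$, which again violates \eqref{EODD}. This proves Theorem \ref{THMPENCIL} for $\mu=8$.

\subsection{The case $\mu=7$}\label{SEC7}

Since $8\notin S$, the semigroup $S$ contains none of $1,2,4$ and at most one of $3,5$. So $s\in\{3,5\}$ and
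\begin{equation}\label{ES}
S\cap[0,5]=\{0,s\}.
\end{equation}
Moreover,
\begin{equation}\label{ESQUARE}
0=c_8(x^2)=2c_3(x)c_5(x)+c_4(x)^2.
\end{equation}
If $e\le 4$, then $c_5(x)=0$, hence $c_4(x)=0$. Thus $s=e=3$ for every $p$, and \eqref{ECRIT} applies.

Assume that $e=5$. We take $a=6$ and let $\UU\subset f_*\OO_X(6\Gamma)$ be the subsheaf of functions with $c_5=0$. This condition does not depend on $p$, because $z$ is unique up to a factor in $\CC(C)^*$. The kernel of $\UU\to f_*\OO_\Gamma(6\Gamma)$ is $f_*\OO_X(4\Gamma)=\OO_C$. We have to prove that this map is onto at $p$.

Since $r_6\ge 3$, Lemma \ref{LEMRES}(2) and \eqref{ES} provide $y\in A_6$ with $c_6(y)=1$. It is enough to show that
\begin{equation}\label{EDIV}
c_5(x)\text{ divides }c_5(y)\text{ in }R,
\end{equation}
for then $y-\big(c_5(y)/c_5(x)\big)x$ lies in $\UU_p$ and has $c_6=1$.

This is clear if $s=5$, so let $s=3$. By \eqref{ESQUARE},
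$$
x=-\tfrac12\beta^2z^{-5}+\beta z^{-4}+\xi,\qquad \xi=z^{-3}+\gamma z^{-2}+\cdots,
$$
for some $\beta,\gamma\in R$. Modulo $\beta^2$, Lemma \ref{LEMRES}(1) gives
\begin{align*}
0&=c_8(x^3)\equiv 3\gamma+3\beta c_4(\xi^2),\\
0&=c_8(xy)\equiv\gamma+c_5(y)+\beta c_4(y).
\end{align*}
Therefore
\begin{equation}\label{ECONG}
c_5(y)\equiv\beta\,c_4(\xi^2-y)\pmod{\beta^2}.
\end{equation}

Choose $\lambda,\lambda'\in R$ so that $h=x^2-y-\lambda x-\lambda'\in A$ has $c_3(h)=c_0(h)=0$. By Lemma \ref{LEMRES}(2) and \eqref{ES}, either $h=0$ or $v(h)\ge 6$. On the other hand,
$$
h\equiv\xi^2-y-\lambda\xi-\lambda'\pmod\beta,
$$
so $\beta$ divides $c_j(h)$ for all $j\ge 6$. By \eqref{EV}, $\beta$ divides every coefficient of $h$. In particular $c_4(\xi^2-y)\equiv c_4(h)\equiv 0$ modulo $\beta$. Now \eqref{ECONG} shows that $\beta^2=-2c_5(x)$ divides $c_5(y)$, which is \eqref{EDIV}.

Theorem \ref{THMPENCIL} is proved, and with it Theorem \ref{THMMAIN}. \qed

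\end{document}
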